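\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathsf{sol}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Closure properties of knapsack-semilinear groups by pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is \emph{knapsack-semilinear} if the natural number solutions of each equation $g_1^{x_1}\cdots g_k^{x_k}=g$ form an effectively semilinear set. Figelius, Lohrey and Zetzsche proved that this property passes to graph products, to HNN-extensions and amalgamated products over finite subgroups, and to finite extensions. We give a short proof. A solution is certified by a partition that records which letters cancel, and a large certificate contains a band of parallel cancellations that can be shortened or lengthened. In a graph product this can be checked for two vertex groups at a time, so no trace theory is needed. The proof also improves the magnitude bounds for graph products, HNN-extensions and amalgamated products.
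\end{abstract}

\maketitle

\section{Introduction}

The knapsack problem for a finitely generated group $G$, introduced by Myasnikov, Nikolaev and Ushakov \cite{MNU}, asks whether a given equation $g_1^{x_1}\cdots g_k^{x_k}=g$ has a solution in $\N^k$. For many groups one can do more and compute the whole solution set, as a finite union of translates of finitely generated submonoids of $\N^k$. Such groups are called \emph{knapsack-semilinear}. The following results form the background of this paper.
\begin{itemize}
\item Right-angled Artin groups are knapsack-semilinear, by work of Lohrey and Zetzsche \cite{LZ18}.
\item Figelius, Lohrey and Zetzsche \cite{FLZ} proved that the property is preserved by graph products, by HNN-extensions and amalgamated products over finite subgroups, and by finite extensions; see also \cite{Fig}. They also bounded the \emph{magnitude} of the solution sets, that is, the size of the numbers needed to describe them. Their main technical result is the theorem on graph products.
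\item Figelius and Lohrey \cite{FL} adapted that method to certain HNN-extensions over infinite subgroups.
\item Bier and Bogopolski \cite{BB} showed that semilinearity of solution sets passes from peripheral subgroups to relatively hyperbolic groups. Their proof rests on the theory of hyperbolically embedded subgroups. It covers splittings over finite subgroups, but not arbitrary graph products.
\end{itemize}

We give a simpler proof of the closure theorem of \cite{FLZ}. The original proof for graph products works in a trace monoid. It refines a product of normal forms by repeated use of Levi's lemma, describes all factorizations of a power of a connected trace, and solves the resulting two-variable trace equations with automata. The last two steps are imported from \cite{LZ18}.

We need none of these steps. A solution is certified by a partition of the letters into blocks that multiply to $1$. If an exponent is large, then many two-element blocks join the same two powers. On any two non-commuting vertex groups the partition is non-crossing, and there a stretch of these blocks can visibly be deleted or doubled. Counting letters shows that this changes the exponents by the same amount for every such pair of vertex groups. This is Lemma~\ref{lem-pump}, the core of the paper. HNN-extensions follow the same plan.

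For equations of length $n$ with $m$ powers we obtain these bounds.
\begin{itemize}
\item For a graph product over a graph $(\Gamma,E)$ with clique number $\alpha$, the term $(\alpha m)^{\cO(\alpha^2m)}n^{\cO(\alpha^2|\Gamma|m)}$ of \cite{FLZ} drops to $(\alpha mn)^{\cO(\alpha m)}$.
\item For free products, and for HNN-extensions and amalgamated products over a subgroup of order $\gamma$, the magnitude is at most the larger of $\cO(\gamma mn^2)$ and the magnitude for equations of length $\cO(n)$ in the given groups.
\end{itemize}
For finite extensions the known argument is already short, and we only streamline it. There, one auxiliary estimate of \cite{FLZ}, for equations with repeated variables, is recovered with a possibly larger constant factor (Remark~\ref{rem-finite}). We do not discuss the complexity-theoretic corollaries of \cite{FLZ}.

The closest earlier argument is the treatment of \emph{free} products by Lohrey and Zetzsche \cite{LZ18}, \cite[Section~6]{LZ17}. They certify solutions by non-crossing ``cancellations'' and insert or remove ``mixed periods'', which are our vectors $p_{ij}$. This strategy is theirs; our contribution is to make it work in the presence of commutation and of finite associated subgroups. The partitions we use are a combinatorial form of dual van Kampen diagrams \cite{Gen,Val}, and are known in free probability as $\varepsilon$-noncrossing partitions \cite{SW}. Projection onto dependent letters is a classical device \cite{Dub}. Lohrey, Stober and Wei\ss{} combine it with connectedness to compare powers of traces \cite[Lemma~42]{LSW}, much as in our counting step. The preprocessing of periods and the reduction of amalgamated products to HNN-extensions are as in \cite{FLZ}. No result on knapsack equations is used without proof.

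\section{Words and groups}\label{sec-words}

Every group $G$ comes with a finite non-empty generating set $\Sigma$ that is closed under inverses. We write $u=_Gv$ if the words $u$ and $v$ represent the same element. A \emph{factor} of a word consists of consecutive positions. We need one evident fact about periodic words.
\begin{enumerate}
\item[(P)] A factor of $v^x$ of length $k|v|$ is a cyclic rotation of $v^k$. Deleting it gives $v^{x-k}$, and doubling it gives $v^{x+k}$.
\end{enumerate}

Two disjoint sets of positions \emph{cross} if there are $p<q<p'<q'$ with $p,p'$ in one set and $q,q'$ in the other. If the word is written around a circle, then $B$ and $B'$ do not cross exactly when $B'$ lies in one of the arcs into which $B$ cuts the circle. In particular, crossing is invariant under rotation of the word.

\section{Semilinear sets}

For a finite set $P\subseteq\N^d$, let $P^*$ be the additive monoid generated by $P$. A set is \emph{semilinear} if it is a finite union of sets $b+P^*$ with $b\in\N^d$. Its \emph{magnitude} is the least $s$ such that it has a representation in which all the vectors have maximum norm $\norm{\cdot}$ at most $s$. Finite unions, Cartesian products and coordinate projections of sets of magnitude at most $s$ have magnitude at most $s$. Semilinear sets are effectively closed under intersection \cite{GS}.

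The next two lemmas are needed only for the numerical bound in Theorem~\ref{thm-main}. The second is a standard estimate from integer programming; compare \cite{GaSi} and \cite[Section~3]{FLZ}.

\begin{lemma}[{\cite[Theorem~1]{ES}}]\label{lem-ES}
If the vectors of $P\subseteq\N^d$ have norm at most $s\ge1$, then every element of $P^*$ lies in $P_0^*$ for some $P_0\subseteq P$ with $|P_0|\le 2d\log_2(4ds)$.
\end{lemma}

\begin{lemma}\label{lem-diagonal}
Let $S\subseteq\N^d$ be semilinear of magnitude at most $s\ge1$, and let $\Delta\subseteq\mathbb{R}^d$ be defined by equations of the form $z_i=z_j$. Then $S\cap\Delta$ has magnitude $\cO(d^{d/2+3}s^{d+1})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-ES} we may assume that $S=b+\{p_1,\dots,p_k\}^*$ with $k=\cO(d^2s)$. Let $Q$ be the matrix with columns $b,p_1,\dots,p_k$, and let $C$ be the cone of real vectors $\lambda=(\lambda_0,\dots,\lambda_k)\ge0$ with $Q\lambda\in\Delta$. It is cut out of the non-negative orthant by at most $d-1$ equations with integer coefficients in $[-s,s]$. By Cramer's rule and Hadamard's inequality, its extreme rays are spanned by integer vectors $g$ with coordinate sum at most $h=d(\sqrt d\,s)^{d-1}$. Let $R$ be the set of those $g$ that have $g_0=0$.

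By Carath\'eodory's theorem, an integer vector $\lambda\in C$ with $\lambda_0=1$ is a non-negative combination $\sum\mu_g g$ of at most $k+1$ of the vectors $g$. For $g\notin R$ we have $\mu_g\le1$. Subtracting $\lfloor\mu_g\rfloor g$ for all $g\in R$ leaves an integer vector $\lambda'\in C$ with $\lambda'_0=1$ and coordinate sum at most $(k+1)h$. So $S\cap\Delta$ is the union of the sets $Q\lambda'+(QR)^*$ over all such $\lambda'$, and its magnitude is at most $(k+1)hs$.
\end{proof}

Both of our pumping arguments have the following form. Let $I$ and $J$ be finite sets. Suppose that each member $D$ of a set $\mathcal D$ has a vector $x(D)\in\N^I$, a set $S(D)\subseteq\N^J$ and a finite set $P(D)\subseteq\N^I\setminus\{0\}$. We say that $D$ \emph{can be shifted by} $p\in\Z^I$ if some $D'\in\mathcal D$ satisfies $x(D')=x(D)+p$, $S(D')=S(D)$ and $P(D')=P(D)$.

\begin{lemma}\label{lem-shift}
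Suppose that every $D$ can be shifted by every $p\in P(D)$, and that every $D$ with $\norm{x(D)}>N$ can be shifted by $-p$ for some $p\in P(D)$. Then
\[
\bigcup_{D\in\mathcal D}\{x(D)\}\times S(D)=\bigcup_{\norm{x(D)}\le N}\bigl(x(D)+P(D)^*\bigr)\times S(D).
\]
\end{lemma}

\begin{proof}
For $\supseteq$, apply the first hypothesis repeatedly. For $\subseteq$, apply the second until the norm is at most $N$. This terminates because the coordinate sum decreases.
\end{proof}

\section{Exponent equations and knapsack-semilinear groups}

We use the terminology of \cite{FLZ}. An \emph{exponent expression} over $G$ has the form $e=u_1^{x_1}v_1\cdots u_m^{x_m}v_m$, with words $u_i,v_i\in\Sigma^*$ and variables $x_i$. The $u_i$ are non-empty and are called \emph{periods}. The \emph{degree} of $e$ is $m$, and its \emph{length} is $\sum_i(|u_i|+|v_i|)$. If the variables are distinct, $e$ is a \emph{knapsack expression}. The set $\Sol_G(e)$ consists of the assignments of natural numbers to the variables that make $e$ equal to $1$ in $G$. We also allow a constant word in front of $e$, since moving it to the end changes neither the length nor the solutions.

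The group $G$ is \emph{knapsack-semilinear} if $\Sol_G(e)$ is semilinear for every knapsack expression $e$, and a representation is computable from $e$. Such a group has a decidable word problem, because $w=_G1$ if and only if $1\in\Sol_G(w^x)$. We write $\K_G(n,m)$ for the largest magnitude of $\Sol_G(e)$ over knapsack expressions of length at most $n$ and degree at most $m$. The same maximum over exponent expressions is $\E_G(n,m)$. Both functions are monotone.

Our preprocessing may erase a period that equals $1$ in $G$. If a variable disappears in this way, it is unconstrained and contributes a Cartesian factor $\N$, of magnitude $1$. We ignore such variables.

\section{Part 1: Pumping in graph products}

Fix a finite simple graph $(\Gamma,E)$ with clique number $\alpha$. We call its vertices \emph{colours}. For each colour $c$, let $G_c$ be a knapsack-semilinear group with generating set $\Sigma_c$. The \emph{graph product} $G$ arises from the free product of the $G_c$ by making $G_c$ commute with $G_d$ for each edge $(c,d)$. It is generated by the disjoint union of the $\Sigma_c$. Put $\K=\max_c\K_{G_c}$. Two colours are \emph{dependent} if they are not joined by an edge. In particular, each colour depends on itself.

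\subsection{Diagrams}

A \emph{syllable} of colour $c$ is a word over $\Sigma_c$, tagged with $c$. It is \emph{trivial} if it equals $1$ in $G_c$. A \emph{string} $w$ is a finite sequence of syllables, each occupying one position. We write $|w|$ for the number of its syllables, $|w|_c$ for the number of those of colour $c$, and $\norm w$ for the total number of generators. By the definition of $G$, two strings represent the same element exactly when they are related by the following moves and their inverses: swap two neighbours of independent colours, merge two neighbours of the same colour, delete a trivial syllable.

\begin{definition}
A \emph{diagram} on a string is a partition of its positions into blocks, each of a single colour, such that distinct blocks of dependent colours do not cross. It is \emph{valid} if the syllables of each block, read from left to right, have product $1$ in their vertex group.
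\end{definition}

\begin{lemma}\label{lem-closest}
Let $p<q$ lie in one block of a diagram, and suppose that no closer pair of positions in $[p,q]$ shares a block. Then every position strictly between $p$ and $q$ whose colour depends on that of $p$ is a block by itself.
\end{lemma}

\begin{proof}
A second member of its block cannot lie in $[p,q]$ by assumption. Outside $[p,q]$ it would produce a crossing.
\end{proof}

\begin{lemma}\label{lem-diagram}
A string equals $1$ in $G$ if and only if it has a valid diagram.
\end{lemma}

\begin{proof}
Suppose that a non-empty string has a valid diagram. If some block is a singleton, delete its syllable. Otherwise take a closest pair $p<q$ in a common block. By Lemma~\ref{lem-closest} we can move the syllable at $q$ next to the one at $p$ and merge them. In both cases we get a shorter string with the same value and a valid diagram. By induction the value is $1$.

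For the converse, it suffices to carry a valid diagram across each move and its inverse, starting from the empty string. A swap changes only the relative order of two positions of independent colours. An inserted trivial syllable gets its own block, and a deleted one is removed from its block. When a syllable is split, both halves stay in its block. Before merging neighbours from different blocks $B$ and $B'$, we unite these blocks. As they do not cross, one of them is an interval of $B\cup B'$, so the union has product $1$. A third block of a dependent colour has $B$ and $B'$ in the same arc, because they contain neighbouring positions. So it does not cross the union.
\end{proof}

\subsection{Preprocessing the periods}

A non-empty string $u$ is \emph{well-behaved} if
\begin{itemize}
\item it has no trivial syllable,
\item its set of colours is connected under the dependence relation, and
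\item in every power of $u$, any two syllables of the same colour $c$ are separated by a syllable whose colour depends on $c$.
\end{itemize}
The next lemma is the usual cyclic reduction.

\begin{lemma}\label{lem-prepare}
From a word $u$ over the generators one can compute strings $s$ and $z_1,\dots,z_k$ of non-empty syllables, with $k\le\alpha$, such that
\[
u^x=_G s\,z_1^x\cdots z_k^x\,s^{-1}\qquad\text{for all }x\in\N .
\]
Each $z_i$ is a single syllable or well-behaved, and both $\norm s$ and $\sum_i\norm{z_i}$ are at most the length of $u$.
\end{lemma}

\begin{proof}
Start with $s$ empty and $z=u$, each generator being a syllable. Apply the following steps as long as possible, where $a$ and $b$ are syllables of the same colour $c$.
\begin{enumerate}[(1)]
\item Delete a trivial syllable of $z$.
\item If $z=w_1aw_2bw_3$ and no colour of $w_2$ depends on $c$, replace $z$ by $w_1w_2(ab)w_3$.
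\item If $z=w_1aw_2bw_3$ and no colour of $w_1w_3$ depends on $c$, replace $z$ by $w_1w_2(ba)w_3$ and $s$ by $sa$.
\end{enumerate}
Each step preserves $u=_Gszs^{-1}$, decreases $|z|$ and does not increase $\norm z$. Nor does it increase the sum of $\norm s$ and the lengths of those syllables of $z$ that are not the last of their colour. This gives the length bounds.

Now split the colours of $z$ into connected components under dependence, and let $z_1,\dots,z_k$ be the corresponding subsequences of $z$. They commute and have product $z$. Choosing one colour from each gives a clique, so $k\le\alpha$. If $z_i$ has only one colour, it is a single syllable, since (2) does not apply.

Otherwise, consider successive syllables of colour $c$ in a power of $z_i$. If they lie in the same copy of $z_i$, they are separated as required because (2) does not apply. If they lie in adjacent copies and $|z_i|_c\ge2$, they are separated because (3) does not apply. If $|z_i|_c=1$, all other colours of $z_i$ occur between them, and one of these depends on $c$. So $z_i$ is well-behaved.
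\end{proof}

\subsection{Pumping a diagram}

Call a knapsack expression \emph{prepared} if it is a product of \emph{pieces} of three kinds, all built from non-empty syllables:
\begin{itemize}
\item \emph{constants}, which are single syllables,
\item \emph{short powers} $a_k^{y_k}$ $(k\in J)$, where $a_k$ is a syllable, and
\item \emph{long powers} $u_i^{x_i}$ $(i\in I)$, where $u_i$ is well-behaved.
\end{itemize}
Fix a prepared expression $e$ of length at most $n$ and degree at most $m$. It has at most $n$ pieces, and $|u_i|\le n$ for all $i$.

For $x\in\N^I$, let $w_x$ be the string obtained by writing out the long powers. Each short power remains a single symbolic syllable. A \emph{scheme} $D$ consists of a vector $x=x(D)$ and a diagram on $w_x$ in which every block without a short power has product $1$. Let $S(D)$ be the set of $y\in\N^J$ for which the other blocks have product $1$ as well. Lemma~\ref{lem-diagram} says that
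\begin{equation}\label{eq-schemes}
\Sol_G(e)=\bigcup_D\{x(D)\}\times S(D).
\end{equation}

The \emph{partners} of a position are the other members of its block. For distinct $i,j\in I$, an \emph{$(i,j)$-rung} is a block of two positions, one in the $i$-th and one in the $j$-th long power. Let $r_{ij}=r_{ji}$ be the number of these rungs.

\begin{lemma}\label{lem-order}
Consider a scheme and an index $i\in I$. Read $w_x$ cyclically, beginning with the $i$-th long power.
\begin{enumerate}[(a)]
\item Every position of this power has a partner, and all its partners lie outside the power.
\item Let $p<q$ be positions of this power. Suppose that their colours are dependent, or that they lie in copies of $u_i$ whose numbers differ by at least $n$. Then every partner of $q$ precedes every partner of $p$.
\item $x_i\le 2n+\sum_{j\ne i}r_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The power contains no singleton block, since it has no trivial syllable. If two of its positions shared a block, a closest such pair would be separated by a syllable of a dependent colour. That syllable would be a singleton block by Lemma~\ref{lem-closest}.

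(b) For dependent colours, any other order produces a crossing. In the second case, connectedness gives a chain $p=p_0<p_1<\dots<p_h=q$ in which successive colours are dependent: follow a path of at most $n$ steps through the colours of $u_i$, taking each intermediate position from the next copy. Every $p_k$ has a partner, so the claim follows by transitivity.

(c) Consider the first positions of the $x_i$ copies of $u_i$. By (b), their sets of partners follow one another without interleaving. If such a position is not in a rung, then by (a) its set of partners contains a constant or a short power, or straddles a boundary between two consecutive pieces. Each constant, short power and boundary accounts for at most one of the sets.
\end{proof}

Let $p_{ij}\in\N^I$ have entry $|u_j|$ at $i$, entry $|u_i|$ at $j$, and zeros elsewhere.

\begin{lemma}\label{lem-pump}
Let $D$ be a scheme with $r_{ij}\ge3n^2$. For either sign there is a scheme $D'$ with $x(D')=x(D)\pm p_{ij}$ and $S(D')=S(D)$, in which the number of $(i,j)$-rungs is $r_{ij}\pm|u_i||u_j|$ and all other rung counts are unchanged.
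\end{lemma}

\begin{proof}
Write $u=u_i$, $v=u_j$, $x=x(D)$ and $w=w_x$. In this proof, ``rung'' means $(i,j)$-rung.

\medskip\noindent
\emph{Step 1: Finding a stretch of rungs.}
The rungs meet at least $3n$ copies of $u$. So there are $n$ consecutive copies that lie between the first and the last of these, at distance at least $n$ from both. By Lemma~\ref{lem-order}(b), all partners of their positions lie in the $j$-th long power. By (a), each of these positions is therefore in a rung. Since $|v|\le n$, we have found a factor $U=u^{|v|}$ consisting of ends of rungs. Let $V$ be the subsequence of $v^{x_j}$ formed by the other ends.

\medskip\noindent
\emph{Step 2: Restricting to two colours.}
Let $C=\{c,d\}$, where $c$ and $d$ are dependent and possibly equal. A subscript $C$ denotes restriction to the positions with colour in $C$. No two blocks in $w_C$ cross, so the rungs between $U_C$ and $V_C$ are nested. Moreover, $V_C$ is a factor of $v_C^{x_j}$. Indeed, suppose that a position of $w_C$ lay strictly between the partners of two neighbours in $U_C$. These two rungs would confine its whole block to the $j$-th long power, contrary to Lemma~\ref{lem-order}(a).

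\medskip\noindent
\emph{Step 3: Counting.}
Suppose that $c$ and $d$ occur in $v$. The partners of the first $|v_C|$ copies of $u_C$ in $U_C$ form a factor of $v_C^{x_j}$ of length $|u_C||v_C|$. Counting its syllables of each colour with (P) gives
\[
\frac{|u|_c}{|v|_c}=\frac{|u_C|}{|v_C|}=\frac{|u|_d}{|v|_d}.
\]
By connectedness, this ratio is the same for all colours of $v$. Every colour of $u$ occurs in $v$, so the ratio is $|u|/|v|$. Hence $|V|_c=|v||u|_c=|u||v|_c$ for every $c\in\Gamma$. For every $C$ as in Step 2 we conclude that
\begin{equation}\label{eq-length}
|V_C|=|u|\cdot|v_C|.
\end{equation}

\medskip\noindent
\emph{Step 4: Deleting or doubling.}
Let $k\in\{0,2\}$ and $w'=w_{x+(k-1)p_{ij}}$. In $w_C$, replace the factors $U_C$ and $V_C$ by $U_C^k$ and $V_C^k$. By (P) and \eqref{eq-length}, the result is $w'_C$. Join the two new factors by nested rungs, and keep all other blocks. This partition of $w'_C$ has no crossings, and each new rung carries the same two syllables as an old one.

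The construction commutes with restriction from $\{c,d\}$ to $\{c\}$. Hence the partitions obtained for the single colours together form a diagram on $w'$. Only rungs have been added or removed, so it is a scheme with the stated properties.
\end{proof}

\subsection{Closure under graph products}

\begin{proposition}\label{prop-prepared}
For a prepared expression $e$ of length at most $n$ and degree at most $m$, the set $\Sol_G(e)$ is effectively semilinear, of magnitude at most $\max\{\K(n,m),4mn^2\}$.
\end{proposition}

\begin{proof}
For a scheme $D$, put $P(D)=\{p_{ij}\mid r_{ij}\ge3n^2\}$. By Lemma~\ref{lem-pump}, $D$ can be shifted by every vector of $P(D)$. If some $x_i$ exceeds $N=4mn^2$, then $r_{ij}\ge4n^2$ for some $j$, by Lemma~\ref{lem-order}(c). Removing $|u_i||u_j|\le n^2$ rungs leaves at least $3n^2$, so $D$ can be shifted by $-p_{ij}$. Now \eqref{eq-schemes} and Lemma~\ref{lem-shift} give
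\[
\Sol_G(e)=\bigcup_{\norm{x(D)}\le N}\bigl(x(D)+P(D)^*\bigr)\times S(D).
\]
The finitely many schemes in this union can be listed, using the word problems of the $G_c$. A block meets each piece at most once, by Lemma~\ref{lem-order}(a). So a block that contains a short power spells a knapsack expression over some $G_c$, of length at most $n$ and degree at most $m$. Different blocks have disjoint variables. Thus $S(D)$ is a Cartesian product of computable semilinear sets of magnitude at most $\K(n,m)$.
\end{proof}

\begin{theorem}\label{thm-main}
A graph product $G$ of knapsack-semilinear groups is knapsack-semilinear. With $d=\alpha m$ we have
\[
\E_G(n,m)\le\cO\Bigl(d^{d/2+3}\cdot\max\{\K(3n,d),\,36dn^2\}^{d+1}\Bigr).
\]
If $G$ is a free product, then $\K_G(n,m)\le\max\{\K(3n,m),\,36mn^2\}$.
\end{theorem}

\begin{proof}
Let $e$ be an exponent expression of length at most $n$ and degree at most $m$. Apply Lemma~\ref{lem-prepare} to every period, and give each resulting power its own variable. This yields a prepared expression $e'$ of length at most $3n$ and degree at most $d$. We recover $\Sol_G(e)$ from $\Sol_G(e')$ by equating the variables that came from the same variable of $e$, and projecting. Proposition~\ref{prop-prepared} and Lemma~\ref{lem-diagonal} give the first two claims. For a free product we have $\alpha=1$, so for a knapsack expression $e$ there are no variables to equate.
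\end{proof}

\begin{remark}
The bound in \cite[Theorem~5.22]{FLZ} is the maximum of
\[
\cO\bigl(d^{d/2+3}\,\K(6dn,d)^{d+3}\bigr)\qquad\text{and}\qquad d^{\cO(\alpha d)}\,n^{\cO(\alpha|\Gamma|d)}.
\]
Theorem~\ref{thm-main} implies it. If $\K(3n,d)\ge36dn^2$, our bound is at most the first term. Otherwise it is $(dn)^{\cO(d)}$, which is within the second.
\end{remark}

\section{Part 2: Pumping in HNN-extensions and amalgamated products}

Let $G$ be knapsack-semilinear, and let $\varphi\colon A\to B$ be an isomorphism between subgroups of $G$ of finite order $\gamma$. As in \cite{FLZ}, we assume that $\Sigma$ contains the non-trivial elements of $A\cup B$. So every element of $A\cup B$ is a word of length at most one. We consider
\[
H=\langle G,t\mid t^{-1}at=\varphi(a)\ (a\in A)\rangle,
\]
generated by $\Sigma$ and the \emph{stable letters} $t$ and $t^{-1}$.

A \emph{rule} is one of the identities $t^{-1}at=\varphi(a)$ and $t\varphi(a)t^{-1}=a$ with $a\in A$. We write rules uniformly as $\tau a\tau^{-1}=b$, where $\tau$ is a stable letter. For a given $\tau$ there are $\gamma$ rules, and each is determined by its right-hand side. A \emph{pin} for this rule is a factor $\tau g\tau^{-1}$ with $g\in\Sigma^*$ and $g=_Ga$. It can be replaced by $b$. We use the fact that $G$ embeds in $H$, and Britton's lemma: a word that contains a stable letter and equals $1$ in $H$ contains a pin \cite[Section~IV.2]{LS}.

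\subsection{Diagrams and periods}

A \emph{diagram} on a word is now a partition of its stable letters into non-crossing pairs, called \emph{chords}. Each chord $p<q$ is labelled by a rule $\tau a\tau^{-1}=b$, where $\tau$ is the letter at $p$ and $\tau^{-1}$ is the letter at $q$. Two positions lie in the same \emph{face} if they belong to the same half-open intervals $(p,q]$ of chords. The \emph{word of a face} is read from its positions, from left to right, with $b$ in place of the left end of a chord and $a^{-1}$ in place of the right end. The diagram is \emph{valid} if all face words equal $1$ in $G$.

\begin{lemma}\label{lem-diagram-HNN}
A word equals $1$ in $H$ if and only if it has a valid diagram.
\end{lemma}

\begin{proof}
We use induction on the number of stable letters. Without stable letters the claim is clear. Otherwise, either condition implies that there is a pin: the first by Britton's lemma, the second by taking an innermost chord. Replace this pin by the right-hand side of its rule. The valid diagrams of the new word correspond to those valid diagrams of the old word in which the pin's ends form a chord, because all other face words are unchanged.
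\end{proof}

Call a word \emph{well-behaved} if it contains a stable letter and none of its powers contains a pin.

\begin{lemma}\label{lem-prepare-HNN}
From a word $u$ one can compute words $s$ and $z$ of length at most $|u|$ such that $u=_Hszs^{-1}$, and $z$ is well-behaved or lies in $\Sigma^*$.
\end{lemma}

\begin{proof}
First remove all pins from $u$, which does not increase its length. If $u^2$ has no pin, then no power of $u$ has one, and we are done. Otherwise $u=g\tau u'\tau^{-1}h$ with $g,h\in\Sigma^*$, where $\tau^{-1}hg\tau$ is a pin with some value $b$. Then $u=_H(g\tau)(u'b)(g\tau)^{-1}$, and we continue with the shorter pin-free word $u'b$. The successive conjugators $g\tau$ concatenate to a prefix $s$ of the pin-free word we started from.
\end{proof}

\subsection{Closure under HNN-extensions}

\begin{theorem}\label{thm-HNN}
The group $H$ is knapsack-semilinear, and
\[
\K_H(n,m)\le\max\{\K_G(3n,m),\,18\gamma mn^2\}.
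\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-prepare-HNN}, at the cost of tripling the length, we may assume that the knapsack expression $e$ is a product of single generators (constants), short powers $g_k^{y_k}$ $(k\in J)$ with $g_k\in\Sigma^*$, and long powers $u_i^{x_i}$ $(i\in I)$ with $u_i$ well-behaved. For such an expression of length at most $n$ and degree at most $m$, we prove the bound $\max\{\K_G(n,m),2mT\}$, where $T=\gamma n^2$.

Define $w_x$ as before, with one position for each short power. A \emph{scheme} $D$ is a vector $x=x(D)$ together with a diagram on $w_x$ whose variable-free face words equal $1$. Let $S(D)\subseteq\N^J$ be the common solution set of the other face words. By Lemma~\ref{lem-diagram-HNN}, $\Sol_H(e)$ is the union of the sets $\{x(D)\}\times S(D)$.

\medskip\noindent
\emph{Step 1: Faces.}
No chord has both ends in one long power, since an innermost such chord would bound a pin. Hence two positions $z<z'$ of a long power lie in different faces whenever $[z,z')$ contains a stable letter. So a face contains at most $|u_i|$ positions of the $i$-th long power, and every face word has length at most $n$. Different faces have disjoint variables. Thus $S(D)$ is effectively semilinear, of magnitude at most $\K_G(n,m)$.

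\medskip\noindent
\emph{Step 2: Bands.}
Suppose that the $i$-th long power precedes the $j$-th. The chords joining them are nested. We call them a \emph{band} and number them $1,\dots,r$ from the outside in. The \emph{state} $\sigma_k$ of the $k$-th chord consists of its rule and the positions of its ends within their copies of $u_i$ and $u_j$. There are at most $T$ possible states.

Let $p<p'<q'<q$ be the ends of chords $k$ and $k+1$. The intervals $(p,p')$ and $(q',q)$ contain no stable letter, because its chord would either belong to the band or lie in one power. So $\sigma_k$ determines the words $g$ and $h$ in these intervals, and the positions of $p'$ and $q'$ within their copies. The face between the two chords has the word $gb'ha^{-1}$, where $a$ comes from the rule of chord $k$ and $b'$ from that of chord $k+1$. The equation $gb'ha^{-1}=_G1$ determines $b'$. Hence $\sigma_{k+1}=F(\sigma_k)$ for a partial function $F$ that depends only on $u_i$ and $u_j$: it moves both ends inwards to the next stable letters and selects the rule, if there is one, that makes the face word trivial.

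\medskip\noindent
\emph{Step 3: Pumping.}
If $r>T$, then a state repeats. So $F$ extends $\sigma_1,\dots,\sigma_r$ to an infinite sequence that is periodic from index $T$ on, with least period $\pi\le T$. One period moves the two ends by whole numbers of copies of $u_i$ and $u_j$, both between $1$ and $T$. Let $p_{ij}\in\N^I$ have these two numbers at $i$ and $j$, and zeros elsewhere. For given $i$ and $j$, it depends only on $\sigma_1$.

If $r'=r\pm\pi$ also exceeds $T$, replace the band by the one with states $\sigma_1,\dots,\sigma_{r'}$. The faces inside it have trivial words, by the definition of $F$. Its first and last states are as before, so all other face words are unchanged, and so are the states of all other bands. We obtain a scheme with vector $x\pm p_{ij}$ and the same set $S(D)$.

Let $P(D)$ consist of the vectors $p_{ij}$ of the bands with more than $T$ chords. We have shown that $D$ can be shifted by each of them, and by $-p_{ij}$ if the band has more than $2T$ chords. Every copy of $u_i$ contains a stable letter, and at most $n$ chords end in a constant. So if $x_i>2mT$, some band has more than $2T$ chords. Lemma~\ref{lem-shift} applies with $N=2mT$. The schemes with $\norm{x(D)}\le N$ and their sets $P(D)$ can be computed using the word problem of $G$, which finishes the proof.
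\end{proof}

\subsection{Closure under amalgamated products}

Let $G_1$ and $G_2$ be knapsack-semilinear, and let $\varphi_i\colon A\to G_i$ be embeddings of a group of finite order $\gamma$. We assume that the generators of $G_i$ include the non-trivial elements of $\varphi_i(A)$. Put $\K=\max\{\K_{G_1},\K_{G_2}\}$.

\begin{theorem}
The amalgamated product $G_1*_AG_2$ is knapsack-semilinear, and
\[
\K_{G_1*_AG_2}(n,m)\le\max\{\K(27n,m),\,\cO(\gamma mn^2)\}.
\]
\end{theorem}

\begin{proof}
Let $H=\langle G_1*G_2,t\mid t^{-1}\varphi_1(a)t=\varphi_2(a)\ (a\in A)\rangle$. Sending $g\in G_1$ to $t^{-1}gt$ and fixing $G_2$ embeds $G_1*_AG_2$ in $H$ \cite[Theorem~IV.2.6 and its proof]{LS}. This preserves solution sets and at most triples lengths. Theorem~\ref{thm-HNN} gives
\[
\K_H(3n,m)\le\max\{\K_{G_1*G_2}(9n,m),\,162\gamma mn^2\},
\]
and the free product case of Theorem~\ref{thm-main} completes the proof.
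\end{proof}

\section{Part 3: Finite extensions}

Let $G$ have finite index $\ell$ in $H$. Then $H$ permutes the right cosets of $G$. Let $L$ be the exponent of the resulting permutation group. The following argument is that of \cite{LZ16,FLZ}, shortened by the observation that the orbits of a permutation have no preperiod.

\begin{theorem}
If $G$ is knapsack-semilinear, then so is $H$. Moreover,
\begin{align*}
\K_H(n,m)&\le\ell\cdot\K_G(\cO(\ell n),m)+\ell,\\
\E_H(n,m)&\le L\cdot\E_G(\cO(Ln),m)+L.
\end{align*}
\end{theorem}

\begin{proof}
Fix a set $C\ni1$ of right coset representatives. For each $c\in C$ and each generator $a$ of $H$, fix an identity $ca=_Hwc'$, where $c'\in C$ and $w$ is a non-empty word over the generators of $G$. These identities rewrite any product $cuc'^{-1}\in G$, with $c,c'\in C$, as a word of length $\cO(|u|)$ over the generators of $G$.

Let $e=u_1^{x_1}v_1\cdots u_m^{x_m}v_m$ be a knapsack expression over $H$, and put $c_0=1$. For $i=1,\dots,m$ in turn, let $k_i\le\ell$ be the length of the orbit of $Gc_{i-1}$ under $u_i$, choose $0\le r_i<k_i$, and let $c_i\in C$ represent $Gc_{i-1}u_i^{r_i}v_i$. Every $x\in\N^m$ has the form $x_i=k_iy_i+r_i$, with $y\in\N^m$, for one of these finitely many choices. The value of $e$ is then $e'c_m$, where
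\[
e'=\prod_{i=1}^m\bigl(c_{i-1}u_i^{k_i}c_{i-1}^{-1}\bigr)^{y_i}\bigl(c_{i-1}u_i^{r_i}v_ic_i^{-1}\bigr).
\]
All bracketed elements lie in $G$, so $e'$ can be rewritten as a knapsack expression over $G$ of length $\cO(\ell n)$. Hence $\Sol_H(e)$ is the union, over the choices with $c_m=1$, of the images of $\Sol_G(e')$ under $y\mapsto(k_iy_i+r_i)_i$. This proves effective semilinearity and the first bound. For an exponent expression, take all $k_i$ equal to $L$, and use the same $r_i$ and $y_i$ for all occurrences of a variable.
\end{proof}

\begin{remark}\label{rem-finite}
In \cite[Theorem~7.1]{FLZ} the bound for $\E_H$ is stated with the factor $\ell$. We obtain this when $G$ is normal, since then $L$ divides $\ell$. In general we obtain only the constant $L$. The argument in \cite{FLZ} chooses a modulus $k_i\le\ell$ for each power separately, whereas the occurrences of a repeated variable need a common modulus. Neither the closure property nor the bound for $\K_H$ is affected.
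\end{remark}

\section{Future work}

We have not optimized the term $4mn^2$ in Proposition~\ref{prop-prepared}. The vectors $p_{ij}$ there have norm at most $n$, and it is natural to ask whether the base vectors can also be chosen of norm $\cO(n)$. It would also be interesting to know whether pumping yields magnitude bounds for wreath products, a problem raised in \cite{FLZ}.

\end{document}
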